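# On the Absence of Conspiracies for Stringy Non-Invertible Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** String loops are expected to break non-invertible worldsheet symmetries unless special cancellations intervene. We show that compact unitary backgrounds admit no such cancellations. For any compact unitary 2D CFT and any pointed Riemann surface, we determine all linear relations that topological lines impose on correlators of local operators. The answer depends only on the genus, the number of points and the fusion ring. It proves the conjecture of Heckman, McNamara, Montero, Sharon, Vafa and Valenzuela that one loop leaves exactly the invertible sub-symmetry, and it gives the loop order at which each selection rule fails. We then show that the breaking survives the GSO sum and the integral over moduli. In flat-space bosonic, heterotic and type II strings, a four-point process forbidden by the line at tree level has a nonzero one-loop unitarity cut.

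## 1 Introduction

A selection rule tells us which amplitudes vanish, but says nothing about the others. To show that a symmetry is broken, one has to exhibit a nonzero amplitude.

This gap matters for the non-invertible symmetries of the string worldsheet. Their selection rules hold on the sphere, but the derivation fails at higher genus, as first seen for non-abelian orbifolds [3]. Heckman, McNamara, Montero, Sharon, Vafa and Valenzuela [1], building on [4], argued that string loops generically leave only the invertible sub-symmetry. They left two issues open.

The first is algebraic. They conjectured that the charges allowed to have a torus one-point function suffice to break every non-invertible line, and verified this for modular categories and in examples such as Haagerup symmetry.

The second is dynamical. An allowed correlator might vanish anyway, and a nonzero correlator might integrate to zero. Such conspiracies do occur: the tensionless string in AdS$_3$ obeys non-invertible selection rules at every genus [1, 18].

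Kaidi, Tachikawa and Zhang [2] gave necessary conditions for a nonzero amplitude at each loop order, and their analysis has been developed further in [7]. Modified Ward identities on the torus were derived and checked for toroidal backgrounds in [6]. To our knowledge, there is no general result showing that the allowed amplitudes are nonzero.

We settle both issues for compact unitary backgrounds. For a finite symmetry, we find that operators of charges $\mu_1,\dots,\mu_n$ have a nonzero correlator on a given surface of genus $g$ *if and only if*

$$\sum_a d_a^{\,2-2g-n}\,\chi_{\mu_1}(a)\cdots\chi_{\mu_n}(a)\neq0 . \tag{1.1}$$

Here $a$ runs over simple lines, $d_a$ is the quantum dimension, and $\chi_\mu$ is a character of the fusion ring. The underlying theorem also covers continuous symmetries. We then construct an on-shell process in which the breaking is visible.

Several ingredients are known. For $g=0$, sums like (1.1) are nonnegative, which is a criterion for unitary categorification [8]. Sums of this form also arise in TQFTs with non-invertible symmetry [12]. Our use of vacuum dominance follows Lin, Okada, Seifnashri and Tachikawa [5], who applied it on the torus to the density of charged states. What we add on the worldsheet is that (1.1) is sufficient in every compact unitary CFT, at every point of moduli space.

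Section 2 derives the selection rules, section 3 treats the S-matrix, and section 4 discusses the limits of the results. Appendix A proves the conjecture of [1] in its categorical form. Appendix B proves a lemma used in section 3.

## 2 Selection Rules at Every Genus

In this section we test whether all correlators of a given type vanish by computing the norm of the state they define. The norm is a partition function on a doubled surface, and we can arrange for it to be dominated by the vacuum.

### 2.1 Setup

We consider a unitary 2D CFT with a unique vacuum, together with a set $\mathcal C$ of topological lines closed under fusion, duals and direct summands. We make the usual assumptions [5, 9]:

- $\mathcal C$ is a semisimple unitary tensor category, possibly with infinitely many simple lines.
- Amplitudes with line insertions obey the sewing rules and are reflection positive.
- Each defect Hilbert space $\mathcal H_a$ has a discrete spectrum of dimensions $\Delta\ge0$, with finite multiplicities. Its states with $\Delta=0$ are the topological junctions $\mathrm{Hom}(1,a)$.

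A simple line has $d_a\geq1$, with equality exactly when it is invertible.

Let $R$ be the complex fusion algebra, with involution $a^*=\bar a$. Encircling a local operator by $a$ defines an operator $\hat a$ that commutes with both Virasoro algebras, and $\hat a^\dagger=\hat{\bar a}$.

Fix a connected Riemann surface $\Sigma$ of genus $g$ with $n\ge1$ marked points, where $2g-2+n>0$. We call $u\in R^{\otimes n}$ a *Ward identity* on $\Sigma$ if

$$\big\langle \hat u\,(\mathcal O_1\otimes\cdots\otimes\mathcal O_n)\big\rangle_\Sigma=0\quad\text{for all local operators }\mathcal O_i . \tag{2.1}$$

For example, $a^{\otimes n}-1$ is a Ward identity whenever $a$ is invertible. Define a linear functional on $R^{\otimes n}$ by its values on simple lines:

$$\varphi_{g,n}(a_1\otimes\cdots\otimes a_n)=\begin{cases}d_a^{\,2-2g-n}& a_1=\dots=a_n=a,\\ 0&\text{otherwise.}\end{cases} \tag{2.2}$$

**Theorem 1.** *We have $\varphi_{g,n}(uu^*)\ge0$, with equality if and only if $u$ is a Ward identity on $\Sigma$.*

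### 2.2 Thin Surfaces

By Strebel's theorem [10], $\Sigma$ minus its marked points has a flat conformal metric in which it consists of $n$ semi-infinite cylinders glued along a finite connected graph $\Gamma$. The numbers of vertices and edges satisfy $\mathsf v-\mathsf e=2-2g-n$.

Let $\Sigma_\epsilon$ be the part of $\Sigma$ below height $\epsilon$ in each cylinder. It is a union of strips of width $2\epsilon$ and length $\ell_e$, one for each edge $e$. Its complement consists of $n$ coordinate disks. The path integral on $\Sigma_\epsilon$ therefore gives a state $\langle\Psi_\epsilon|$ whose components are the correlators on $\Sigma$. Condition (2.1) says that $\langle\Psi_\epsilon|\hat u=0$.

The expectation value $\langle\Psi_\epsilon|\hat u|\Psi_\epsilon\rangle$ is the partition function on the double of $\Sigma_\epsilon$, with the lines of $u$ along the seams. Rescale the metric by $1/\epsilon$. Each strip then doubles to a cylinder of circumference $4$ and length $\ell_e/\epsilon$.

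Cut each cylinder at unit distance from its ends. This leaves one sphere with holes for each vertex, whose shape is independent of $\epsilon$. The spheres are joined by the propagators

$$\exp\Big[-\frac{\pi}{2}\Big(\frac{\ell_e}{\epsilon}-2\Big)\Delta\Big], \tag{2.3}$$

each acting in the defect Hilbert space of the lines that run along that cylinder. We have dropped the Casimir energy and the Weyl anomaly, which cancel on dividing by $\langle\Psi_\epsilon|\Psi_\epsilon\rangle$.

As $\epsilon\to0$, each propagator converges in norm to the projector onto topological junctions. The normalized partition function is then computed by a diagrammatic rule:

> On each cylinder, project the lines onto the trivial fusion channel. Then evaluate the resulting diagram on each sphere.

The rule respects fusion of parallel lines, and it makes sense in any unitary tensor category. We apply it in two ways.

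First, put simple lines $a_1,\dots,a_n$ on the seams. The cylinder for an edge between faces $i$ and $j$ carries $a_i\otimes\bar a_j$, which contains the trivial line only if $a_i=a_j$. Since $\Sigma$ is connected, the result vanishes unless all the lines equal some $a$. In that case each projector is $d_a^{-1}$ times a cap and a cup, and each sphere carries one closed loop of value $d_a$. The total is $d_a^{\mathsf v-\mathsf e}$, so

$$\lim_{\epsilon\to0}\frac{\langle\Psi_\epsilon|\hat u|\Psi_\epsilon\rangle}{\langle\Psi_\epsilon|\Psi_\epsilon\rangle}=\varphi_{g,n}(u). \tag{2.4}$$

If $u$ is a Ward identity, applying (2.4) to $uu^*$ gives $\varphi_{g,n}(uu^*)=0$. This is one direction of the theorem.

Second, push the loops of $u$ onto $\Gamma$, and fuse the two lines along each edge into simple channels $b_e$. This rewrites $u$ as a network

$$s(u)\in\mathcal N=\bigoplus_{\{b_e\}}\ \bigotimes_{\text{vertices}}\mathrm{Hom}(1,\,b_{e_1}\otimes\cdots\otimes b_{e_k}), \tag{2.5}$$

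where a label is dualized if its edge points into the vertex. Only finitely many summands occur, and the correlator (2.1) is linear in $s(u)$.

Now place one network on $\Sigma_\epsilon$ and the mirror image of another on the opposite half of the double. Each cylinder gives $\delta_{b_eb'_e}/d_{b_e}$, and each sphere gives the inner product of two junction vectors. The rule thus defines a positive definite inner product on $\mathcal N$.

Put $u$ and $u^*$ on opposite sides of the seams. We may either fuse them onto the seams or push them onto the two copies of $\Gamma$. Comparing the results gives

$$\varphi_{g,n}(uu^*)=\|s(u)\|^2 . \tag{2.6}$$

This is nonnegative. If it vanishes, then $s(u)=0$ and $u$ is a Ward identity. Theorem 1 follows.

### 2.3 Breaking at One Loop

On the sphere, $\hat a-d_a$ annihilates every one-point function. On a torus, (2.4) says that the expectation value of $\hat a$ tends to $1/d_a$ instead of $d_a$. More generally, for $g\ge1$ we can keep only the trivial line in $a\otimes\bar a$ to obtain

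$$\varphi_{g,1}\big((a-d_a)(a-d_a)^*\big)\ \ge\ 1-2d_a^{\,2-2g}+d_a^2\ \ge\ d_a^2-1 . \tag{2.7}$$

Therefore *on every surface of positive genus, every non-invertible simple line has its selection rule violated by some one-point function*.

We will need the torus statement for fermionic CFTs as well. Suppose that $a$ carries no fermionic topological point operator, and give $\Sigma$ any spin structure. Each cylinder in the double is the double of a strip. It is therefore Neveu–Schwarz (NS), just as it would be inside a doubled disk. The trivial channel of $a\otimes\bar a$ is again one-dimensional, so the limit is still $1/d_a$. Hence, for $d_a>1$, some NS operator in the image of $\hat a-d_a$ has a nonzero torus one-point function in the chosen spin structure.

### 2.4 Finite Symmetries

Now let $\mathcal C$ be a fusion category, with $\dim\mathcal C=\sum_ad_a^2$. The space of local operators decomposes as $\bigoplus_\mu V^\mu\otimes\mathcal H^\mu$. Here $V^\mu$ runs over the irreducible representations of $R$, which are labeled by the anyons that can end on the Dirichlet boundary of the SymTFT [5]. Define the self-adjoint element

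$$\Omega_{g,n}=\sum_ad_a^{\,2-2g-n}\,a^{\otimes n}. \tag{2.8}$$

The coefficient of the identity line is a faithful positive trace $\tau$ on $R^{\otimes n}$, and $\varphi_{g,n}(uu^*)=\tau(u^*\Omega_{g,n}u)$. Thus $\Omega_{g,n}\ge0$, and $u$ is a Ward identity exactly when $\Omega_{g,n}u=0$. Taking $u$ to be a rank-one projector gives the first part of the next theorem.

**Theorem 2.** *Let $t\in V^{\mu_1}\otimes\cdots\otimes V^{\mu_n}$.*

1. *The correlators $\langle t\otimes\phi_1\cdots\phi_n\rangle_\Sigma$ vanish for all $\phi_i\in\mathcal H^{\mu_i}$ if and only if $\Omega_{g,n}t=0$.*
2. *If they vanish in genus $g+1$, they vanish in genus $g$.*
3. *Let $r$ be the number of distinct quantum dimensions in $\mathcal C$. For $g\ge r-1$, they vanish if and only if $t$ has no component invariant under the group $\mathcal C^\times$ of invertible lines.*

A positive operator vanishes exactly when its trace does, so part 1 gives (1.1).

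For part 2, let $R\otimes R$ act on $R$ by $(a\otimes b)z=az\bar b$, with the simple lines as an orthonormal basis. The vector $1$ gives the positive functional $a\otimes b\mapsto\delta_{ab}$. Its component along the joint eigenvector $\sum_cd_c\,c$ contributes $d_ad_b/\dim\mathcal C$. The difference of these two functionals is therefore positive. Applying it to the last two factors of $\Omega_{g,n+2}$ gives

$$\Omega_{g+1,n}\ \ge\ \frac{\Omega_{g,n}}{\dim\mathcal C}\ \ge\ 0 . \tag{2.9}$$

This includes $g=0$ with $n\le2$, where positivity follows by evaluating the extra factors of $\Omega_{0,3}$ on the character $a\mapsto d_a$.

For part 3, let $P=|\mathcal C^\times|^{-1}\sum_{d_a=1}a^{\otimes n}$ be the projector onto invariants. Invertible lines permute the terms of (2.8), so $\Omega_{g,n}=\Omega_{g,n}P$. This gives one direction. Conversely, if $\Omega_{g,n}t=0$ with $g\ge r-1$, then (2.9) implies

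$$\sum_d\,(d^{-2})^{g'}\,d^{\,2-n}\sum_{a:\,d_a=d}a^{\otimes n}\,t=0,\qquad g'=0,\dots,r-1 . \tag{2.10}$$

This is a Vandermonde system, so each inner sum vanishes. The one with $d=1$ gives $Pt=0$.

### 2.5 Examples

**Non-abelian orbifolds.** For $\mathcal C=\mathrm{Rep}(G)$ the charges are conjugacy classes. Up to a positive factor, (1.1) is Frobenius's count of the ways to write a product of elements from these classes as a product of $g$ commutators. The necessary condition of [3] is thus also sufficient. Part 3 reduces to a classical bound on commutator length, whose Vandermonde argument we borrowed (see [13]).

**Haagerup symmetry.** There are three invertible lines and three of dimension $\zeta=(3+\sqrt{13})/2$. The charge $\pi_1$ takes the values $1$ and $-\zeta^{-1}$ on them. For $g=n=1$, the sum (1.1) is $3-3\zeta^{-2}\ne0$. This matches the TQFT computation of [1], and extends it to every compact unitary CFT with this symmetry.

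## 3 Symmetry Breaking in the S-Matrix

A nonzero correlator could still cancel in the sum over spin structures or in the integral over moduli. We rule this out by finding a threshold at which only one family of states contributes to the one-loop cut. The idea is to scatter strings of very large helicity.

### 3.1 Setup

Consider bosonic, heterotic or type II strings on $\mathbb R^{1,D-1}\times X$, where $D\ge4$ and $X$ is a compact unitary (super)conformal theory. We use the standard GSO projection and set $\alpha'=4$.

Let $\mathcal L$ be a simple line of $X$ of dimension $d>1$. For superstrings, we require that it commute with the supercurrents and fermion parities, and carry no fermionic topological point operator.

Call an NS state *neutral* if its internal part lies in the (super)conformal family of the vacuum. Call it *charged* if its internal part lies in the image of $\hat{\mathcal L}-d$. The Ward identity of $\mathcal L$ sets to zero every tree amplitude with one charged leg and all other legs neutral.

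**Theorem 3.** *There are a neutral string $A$, a charged string $B$ and gravitons $\gamma,\gamma'$ such that the one-loop amplitude for $A\gamma\to B\gamma'$ has a two-particle threshold in the physical region with nonzero coefficient.*

We use two standard inputs from string perturbation theory. The first is the Cutkosky rule [15]. Suppose that the tree amplitudes into two strings of masses $m_1,m_2>0$ are regular at $s_0=(m_1+m_2)^2$. Then this channel contributes to the one-loop discontinuity a nonzero multiple of

$$(s-s_0)^{\frac{D-3}{2}}\big(\mathcal T+o(1)\big),\qquad \mathcal T=\sum_{1,2}\mathcal A(B\gamma'\to12)^*\,\mathcal A(A\gamma\to12). \tag{3.1}$$

The sum runs over all physical states of these masses, with both strings at rest.

Other one-loop effects cannot cancel this term. Tadpoles and external leg corrections multiply tree amplitudes, which are meromorphic in $s$. Triangle singularities have an exponent that differs by a half-integer, and box singularities move with the scattering angle. Since $\mathcal T$ is continuous in that angle, it suffices to show that $\mathcal T\ne0$ in the forward direction.

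The second input is the light-cone formula for tree amplitudes, which we now recall.

### 3.2 Tree Amplitudes at Threshold

Choose light-cone coordinates in which the gravitons have $k^+=0$ and all transverse momenta vanish. Combine two transverse coordinates into a complex boson $Z$, with superpartner $\psi$. Let $\alpha_{-k}$ create $\partial^kZ$, and use tildes for right-movers. Set $\nu=1$ if the left-movers are supersymmetric and $\nu=0$ otherwise, and define $\bar\nu$ likewise.

Let $\mathcal K$ be the GSO-projected light-cone state space with the oscillators of $Z$ and $Z^*$ removed. It includes the Ramond sectors. We grade it by finite-dimensional *levels* $\mathcal K_{\mathbf w}$, with $\mathbf w=(w,\bar w)$ defined so that

$$m^2=n+w=\bar n+\bar w . \tag{3.2}$$

Here $n,\bar n$ are the oscillator levels of $Z,Z^*$. We have $w,\bar w\ge-1$ and $w-\bar w\in\mathbb Z$.

Put the incoming string, of mass $M$, at $z=\infty$, and the outgoing strings at $0$ and $1$. The Mandelstam map is

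$$\rho=x\log z+(1-x)\log(z-1),\qquad x=\frac{m_1}{m_1+m_2}. \tag{3.3}$$

The local coordinates at the punctures are powers of $e^\rho$, and the interaction point is $z=x$.

We give the graviton the vertex operator $\partial Z^*\bar\partial Z^*e^{ik\cdot X}$. Its exponential involves only $X^+$, which is fixed by $\rho$. The light-cone amplitude [14] is therefore

$$\mathcal A\propto\int d^2z\,|z|^{2\xi}|1-z|^{2\eta}\,\Big\langle V(\infty)\;\partial Z^*\bar\partial Z^*(z)\;T_F^{\,\nu}\tilde T_F^{\,\bar\nu}(x)\;V_1(0)V_2(1)\Big\rangle, \tag{3.4}$$

where

$$\omega=s_0-M^2,\qquad \xi=x\,\omega,\qquad\eta=(1-x)\,\omega . \tag{3.5}$$

The transverse supercurrent is $T_F=\psi\,\partial Z^*+\psi^*\partial Z+T_F'$, where $T'_F$ acts on the remaining directions. The omitted prefactor is nonzero and depends only on the masses and the NS or Ramond sectors. The integral is defined by analytic continuation, and has poles only at integer $\xi$, $\eta$ or $\omega$. Terms singular at $z=x$ will not contribute to $\mathcal T$.

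Let $\mathcal V$ and $\mathcal W$ be the neutral and charged NS states with no $Z,Z^*$ oscillators, before the GSO projection. Each term of (3.4) is a correlator of $Z,Z^*$ times a bilinear form

$$\mathcal F^\Phi_v(y_1,y_2)=\langle v(\infty)\,\Phi(x)\,y_1(0)\,y_2(1)\rangle,\qquad y_i\in\mathcal K_{\mathbf w_i}. \tag{3.6}$$

Here $v$ is in $\mathcal V$ or $\mathcal W$, and $\Phi\in\mathcal V$ comes from the supercurrents. For fixed $\mathbf w_1,\mathbf w_2$, let $\mathsf V$ and $\mathsf W$ be the spans of the forms with $\Phi=1$, for $v\in\mathcal V$ and $v\in\mathcal W$ respectively. Summing over $y_1,y_2$ in (3.1) takes the inner product of two forms.

Call a level *active* if $v(1)$ has nonzero trace on it for some $v\in\mathcal W$. Appendix B proves the following.

**Lemma.**

- **(a)** *The spaces $\mathsf V$ and $\mathsf W$ are independent of the local coordinates and split as direct sums over NS and Ramond sectors.*
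- **(b)** *For any $\Phi\in\mathcal V$, the forms (3.6) lie in $\mathsf V$ or $\mathsf W$ respectively. For $\Phi=\psi^\nu\tilde\psi^{\bar\nu}$ they span these spaces, even if the weights of $v$ are restricted by a suitable bound independent of $x$.*
- **(c)** *The spaces $\mathsf V$ and $\mathsf W$ are orthogonal unless both levels are active. If $\mathbf w_1=\mathbf w_2$ is active, they are not orthogonal.*
- **(d)** *An active level exists.*

Part (d) is where section 2 enters. By (a), we may absorb the sector dependence of the prefactor into the forms.

### 3.3 Isolating One Level

Among the active levels, first minimize $w+\bar w$ and then minimize $w$. Call the result $\mathbf w=(w,\bar w)$. Choose $m_2^2\in w+\mathbb Z$ larger than $0$, $w$ and $\bar w$. Set

$$m_1^2=m_2^2+N,\qquad n_i=m_i^2-w,\qquad\bar n_i=m_i^2-\bar w, \tag{3.7}$$

where $N$ is a large integer.

By the lemma, there are $v\in\mathcal V$ and $v'\in\mathcal W$, of definite weights and fermion parities, whose forms with $\Phi=\psi^\nu\tilde\psi^{\bar\nu}$ have nonzero inner product on $\mathcal K_{\mathbf w}\times\mathcal K_{\mathbf w}$. Since the forms are nonzero, fermion parity implies that $v$ and $v'$ pass the GSO projection. Their weights lie in a finite set independent of $m_1$ and $m_2$. We take

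$$A=\alpha_{-1}^{\,n_1+n_2+\nu}\,\alpha_{-\kappa}\;\tilde\alpha_{-1}^{\,\bar n_1+\bar n_2+\bar\nu}\,\tilde\alpha_{-\bar\kappa}\;v, \tag{3.8}$$

where level matching and the condition $\min(\kappa,\bar\kappa)=1$ fix $\kappa$ and $\bar\kappa$. We build $B$ from $v'$ in the same way. Each of these states has

$$M^2=m_1^2+m_2^2-K, \tag{3.9}$$

and $K,\kappa,\bar\kappa$ again range over finite sets independent of $m_1$ and $m_2$. Increase $m_2$ if necessary so that $2m_2^2$ differs from every possible $K$, and then hold it fixed. We have

$$\omega=2m_1m_2+K,\qquad\eta=2m_2^2+\frac{m_2(K-2m_2^2)}{m_1+m_2},\qquad\xi=\omega-\eta . \tag{3.10}$$

For large $N$, we have $\omega>0$, so the threshold is in the physical region.

Moreover, $\eta$ approaches its limit strictly monotonically, so it is eventually not an integer. The quantities $\omega$ and $\xi$ are eventually strictly increasing and grow like $\sqrt N$. They are therefore integers for only $O(\sqrt{N_0})$ values of $N\le N_0$. We discard those values, which makes the tree amplitudes regular at threshold.

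Now count contractions. The state (3.8) has $n_1+n_2+\nu+1$ left-moving quanta of $Z$, and each must contract with a $Z^*$. The graviton supplies at most one, and the supercurrent at most $\nu$. The outgoing strings must supply at least $n_1+n_2$. The same holds for right-movers. By (3.2), the levels of the outgoing strings obey

$$w_1+w_2\le2w,\qquad\bar w_1+\bar w_2\le2\bar w . \tag{3.11}$$

By parts (b) and (c) of the lemma, the pair contributes to $\mathcal T$ only if both levels are active. Our choice of $\mathbf w$ then forces $\mathbf w_1=\mathbf w_2=\mathbf w$.

The count is thus saturated. String $i$ has the oscillators $\alpha_{-1}^{n_i}\tilde\alpha_{-1}^{\bar n_i}$, the supercurrent acts through $\psi\,\partial Z^*$, and every $\partial Z^*$ contracts with the incoming string.

These contractions are easy to evaluate. Let $F_k$ be the polynomial part at infinity of

$$e^{k\rho}=z^k(1-1/z)^{k(1-x)} .$$

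The contraction of $\alpha_{-k}$ with $\partial Z^*(z)$ is proportional to $F_k'(z)$, and $F_1'=1$. Summing over the possible partners of $\alpha_{-\kappa}$ gives a nonzero constant times

$$f(z)=n_1F_\kappa'(0)+n_2F'_\kappa(1)+\nu F'_\kappa(x)+F_\kappa'(z). \tag{3.12}$$

The right-movers give an analogous real polynomial $\tilde f(\bar z)$. The complex beta integral [16] then yields

$$\mathcal A\propto\mathcal F_v^{\Phi}(y_1,y_2)\,\frac{\sin\pi\xi\,\sin\pi\eta}{\sin\pi\omega}\,I[f]\,I[\tilde f],\qquad I[f]=\int_0^1dt\;t^\xi(1-t)^\eta f(t). \tag{3.13}$$

If $\kappa=1$, then $f$ is a positive constant. If $\kappa\ge2$, we use $1-x\sim m_2/m_1$ and $n_1\sim m_1^2$ to find

$$n_1F'_\kappa(0)=n_1(-1)^{\kappa-1}\binom{\kappa(1-x)}{\kappa-1}\sim-\frac{\kappa}{\kappa-1}\,m_1m_2 . \tag{3.14}$$

The other terms of (3.12) stay bounded on $[0,1]$. So for large $N$, the polynomial $f$ has a fixed sign there, and $I[f]\neq0$. The same argument applies to $\tilde f$ and to the amplitude for $B$.

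We conclude that $\mathcal T$ is a nonzero multiple of the inner product of $\mathcal F_v^\Phi$ and $\mathcal F^\Phi_{v'}$. Hence $\mathcal T\neq0$.

### 3.4 Other Channels

It remains to check that no channel with different masses $m_1'\ge m_2'\ge0$ cancels (3.1). Such a channel must have $m_1'+m_2'=m_1+m_2$. Tachyonic channels have no real threshold and play no role.

Suppose first that $m_2'<m_2$, and write $\delta=m_2-m_2'$. There are finitely many possible values of $\delta$. A neutral initial state produces two strings in conjugate (super)conformal families of $X$, so

$$m_1'^2-m_2'^2=N+2\delta\,(m_1+m_2)\in\tfrac12\mathbb Z . \tag{3.15}$$

The second term is strictly increasing and grows like $\sqrt N$. This condition therefore holds for only $O(\sqrt{N_0})$ values of $N\le N_0$. We discard these as well, which still leaves infinitely many $N$.

Suppose next that $m_2'>m_2$. The spectrum is discrete, so $m_2'-m_2\ge\delta_0$ for some fixed $\delta_0>0$. Also $m_2'\le(m_1+m_2)/2$. The pair has total left-moving oscillator level at most $m_1'^2+m_2'^2+2$. This falls short of $n_1+n_2$ by at least

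$$2(m_2'-m_2)(m_1-m_2')-2w-2\ \ge\ \delta_0(m_1-m_2)-2w-2 . \tag{3.16}$$

Each unmatched quantum of $Z$ must contract with a transverse momentum. The amplitude therefore vanishes at threshold to an order that grows without bound with $N$. For large $N$ such channels are subleading in (3.1), even if a simple tree-level pole lies at threshold.

This completes the derivation of Theorem 3.

## 4 Discussion and Future Directions

In a compact unitary CFT, the fusion ring determines exactly which charges couple at each genus. No non-invertible line keeps its selection rule on any torus. In flat-space string backgrounds the violation reaches the S-matrix at one loop, with or without spacetime supersymmetry.

A worldsheet theory that keeps such selection rules must give up one of the assumptions of section 2.1. The tensionless string does so, since its worldsheet theory is neither unitary nor compact.

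Theorems 1 and 2 concern entire charge sectors, so the correlator of a particular operator can still vanish for other reasons. Similarly, the process in Theorem 3 involves heavy, unstable strings. It is compatible with non-renormalization theorems for massless fields, and we have not bounded the lowest energy at which the breaking appears. Such a bound would be useful for Swampland applications.

We have also not treated superstring lines that carry a fermionic topological point operator. For these the trivial channel in section 2.2 is two-dimensional, and the limit needs a separate analysis.

## Appendix A: Torus Charges for a General Fusion Category

The conjecture in Appendix B of [1] is a statement about an arbitrary unitary fusion category $\mathcal C$. Here we prove it without assuming that a CFT realizing $\mathcal C$ exists.

Let $\mathbb A=\bigoplus_\mu V^\mu\cdot\mu$ be the Lagrangian algebra of the Dirichlet boundary in the Drinfeld center $\mathcal Z(\mathcal C)$. Placing this boundary along a once-punctured surface of genus $g\geq1$ gives a morphism $h_g$ into $\mathbb A$. For $g=1$ this is the map $\bigoplus_\lambda\lambda\otimes\bar\lambda\to\mathbb A$ constructed in [1]. The conjecture is the following statement.

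> *The anyons in the image of $h_1$ generate the same fusion subcategory of $\mathcal Z(\mathcal C)$ as the anyons in the $\mathcal C^\times$-invariant part of $\mathbb A$.*

For $n=1$, the space $\mathcal N$ in (2.5) is the string-net space of the punctured surface, with no lines ending on the boundary. String-net spaces agree with Turaev–Viro state spaces, including for surfaces with boundary [11]. Thus, up to duality conventions,

$$\mathcal N\cong\bigoplus_\mu\mathrm{TV}_{\mathcal C}(\Sigma;\mu)\otimes V^\mu . \tag{A.1}$$

Loops around the puncture act on $V^\mu$, and the empty network is the Dirichlet state $h_g$.

Let $e_\mu\in R$ be the central projector onto $V^\mu$. Then $\mu$ occurs in the image of $h_g$ exactly when $s(e_\mu)\ne0$. Equation (2.6) is a diagrammatic identity, so this is equivalent to $\Omega_{g,1}e_\mu\neq0$. The properties of $\Omega_{g,1}$ derived in section 2.4 are likewise independent of any CFT.

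If $\mu$ occurs in $h_1$, then $V^\mu$ contains an invariant vector, because $\Omega_{1,1}=\Omega_{1,1}P$.

Conversely, suppose that $V^\mu$ contains an invariant vector. By (2.10), $\mu$ occurs in $h_g$ for $g=\max(r-1,1)$. Cutting off the $g$ handles expresses $h_g$ as $h_1^{\otimes g}$ followed by multiplication in $\mathbb A$. Hence $\mu$ is a summand of a product of $g$ anyons from the image of $h_1$. This proves the conjecture, with a bound on the number of factors needed.

## Appendix B: Contour Deformations

Here we prove the lemma of section 3.2. The space $\mathcal V$ is generated by chiral fields, namely the free spacetime fields other than $Z,Z^*$ and the (super)conformal currents of $X$. Their modes preserve both $\mathcal V$ and $\mathcal W$.

Let $J$ be such a field, or a product of them of one chirality, and consider $\oint dz\,h(z)J(z)$ inside (3.6). We can choose a rational function $h$ with any prescribed Laurent expansions at $0$, $1$ and $x$, to any finite order, and with no other poles except at infinity. The states at $0$, $1$ and $x$ have bounded weight, so only finitely many terms of these expansions matter.

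Deforming the contour to infinity trades any mode of $J$ acting at one of these points for a change of $v$ within $\mathcal V$ or $\mathcal W$. The weight of $v$ rises by an amount bounded in terms of the orders involved, independently of $x$.

If $J$ is fermionic and the $y_i$ are Ramond states, we include a factor $\sqrt{z(z-1)}$ in $h$. The sectors can be treated one at a time. Indeed, the zero mode of $\psi\psi^*$ has integer eigenvalues in the NS sector and half-integer ones in the Ramond sector. On a given level, the projectors onto sectors are polynomials in this mode and its right-moving counterpart.

**Part (a).** A change of local coordinates acts through Virasoro modes, which can be traded as above. So can the projectors onto sectors.

**Part (b).** Any $\Phi\in\mathcal V$ is obtained from the identity by acting with modes at $x$, so its forms lie in $\mathsf V$ or $\mathsf W$. Conversely, the identity is obtained from $\psi$ by acting with $\psi^*_{1/2}$, so the forms with $\Phi=\psi^\nu\tilde\psi^{\bar\nu}$ span. The spaces are finite-dimensional. A fixed basis is therefore reproduced by a bounded number of contour moves, which gives the bound on the weights.

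**Part (c).** By (a), we may put $y_1$ at $0$, $y_2$ at $\infty$ and $v$ at $1$, with the standard coordinates of radial quantization. The forms become blocks of the operators $v(1)$ between two levels. Their inner product is the Hilbert–Schmidt product.

Blocks in $\mathsf V$ are blocks of modes of chiral fields, and so are their adjoints. Composing one with a block from $\mathcal W$ gives another block from $\mathcal W$.

Suppose that $\mathrm{tr}(S^\dagger T)\neq0$ with $S\in\mathsf V$ and $T\in\mathsf W$. Then $S^\dagger T$ and $TS^\dagger$ are blocks from $\mathcal W$ with nonzero trace, one on each level. Both levels are thus active. Conversely, if $\mathbf w_1=\mathbf w_2$ is active, the identity block in $\mathsf V$ is not orthogonal to $\mathsf W$.

**Part (d).** By section 2.3, some $\mathcal O$ in the image of $\hat{\mathcal L}-d$ has a nonzero torus one-point function, with antiperiodic fermions on both cycles. Write this as a trace and map it to the plane, which preserves the image of $\hat{\mathcal L}-d$. Then the resulting operator $\mathcal O(1)$ has nonzero trace on some NS subspace $\mathcal H'$ of $X$ with fixed weights and fermion parities.

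Choose $\sigma\in\{1,\psi,\tilde\psi,\psi\tilde\psi\}$ so that $\sigma\otimes\mathcal H'$ passes the GSO projection. This subspace lies in a single level. Within that level, the projector $\Pi$ onto it is a polynomial in $L_0^X$, $\bar L_0^X$ and the zero modes of $\psi\psi^*$ and $\tilde\psi\tilde\psi^*$. Hence $\Pi\,\mathcal O(1)$ gives a block from $\mathcal W$ with nonzero trace, and the level is active.
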